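# Teichmüller geodesics that have a limit in $\mathcal{PMF}$

Claude

*Autonomous unpublished manuscript*

We show that a minimal filling foliation on a surface of genus two is uniquely ergodic if and only if all of its Teichmüller rays converge in the Thurston compactification. Otherwise at most seven of its rays from a given point converge. In every genus we identify the only possible limit of a ray whose foliation is not periodic. We also prove that either all rays with a given set of ergodic components converge, or only those whose moduli lie in a discrete set do.

## 1 Introduction

A Teichmüller ray is a family of flat metrics, while the Thurston boundary $\mathcal{PMF}$ records ratios of hyperbolic lengths. Whether a ray converges therefore depends on how these two geometries fit together. Masur [12] proved that it does when the vertical foliation is uniquely ergodic, and also when its leaves are closed. Lenzhen [8] found the first ray with no limit, on a surface of genus two made of two slit tori.

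Divergent rays with minimal vertical foliation were then constructed by Leininger, Lenzhen and Rafi [7] and by Chaika, Masur and Wolf [2]. Circles and simplices were realized as limit sets in [1] and [10]. The paper [2] also contains convergent rays whose foliation is minimal and not uniquely ergodic.

These later results concern foliations built for the purpose. Here we start from an arbitrary foliation and ask which of its transverse measures give convergent rays. In genus two the answer is a converse to Masur's theorem.

**Theorem 1** *Let $F$ be a minimal filling foliation on a closed surface of genus $2$, let $\Delta$ be its simplex of projective transverse measures, and let $X\in\mathcal T_2$. Each open face of $\Delta$ contains at most one point whose ray from $X$ converges in the Thurston compactification.*

*In particular, $F$ is uniquely ergodic if and only if all of its rays converge. If it is not, at most seven of its rays from $X$ converge.*

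To state the general result, fix a closed surface $S$ of genus $g\ge2$ and pairwise non-intersecting, projectively distinct measured foliations $\nu_1,\dots,\nu_N$. We assume that $\nu_1,\dots,\nu_k$ are ergodic measures on minimal components, with $k\geq 1$, and that the others are simple closed curves. Let $\mathcal Q$ be the set of quadratic differentials, on all marked Riemann surfaces, with vertical foliation
$$F=x_1\nu_1+\dots+x_N\nu_N,\qquad x_j>0 .$$
Every differential whose vertical foliation is not periodic belongs to such a set. If $q\in\mathcal Q$ has horizontal foliation $H$, put
$$h_j=i(\nu_j,H),\qquad m_j=x_j/h_j .$$
We call $[m_1:\dots:m_k]$ the *modulus class* of $q$. It is constant along the ray.

Say that $\nu_j$, $j\le k$, is of *Liouville type* if there are times $t_n\to\infty$ at which all but $o(1)$ of the area carried by $\nu_j$ lies in flat cylinders whose moduli tend to infinity. We will see that this does not depend on $q\in\mathcal Q$.

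**Theorem 2**

(a) *There are constants $\kappa_j>0$, independent of $q\in\mathcal Q$, such that if the ray of $q$ converges, then its limit is*
$$\Big[\sum_{j\le k}\kappa_j\sqrt{m_j}\,\nu_j\Big].$$

(b) *Either every ray in $\mathcal Q$ converges, or the modulus classes of the convergent rays form a discrete set.*

(c) *These classes form a discrete set if some $\nu_j$, $j\le k$, is supported in a one-holed torus or a four-holed sphere.*

(d) *There is at most one such class if some $\nu_j$ is of Liouville type, or if $k>\frac{3g}2-1$.*

(e) *Let $g=2$. Then these classes always form a discrete set, and there is at most one unless $\nu_1,\nu_2$ are supported in disjoint one-holed tori.*

By (b), as soon as one ray in $\mathcal Q$ diverges, all rays outside a discrete set of modulus classes diverge. We expect that for $k\geq2$ the first alternative in (b) never occurs. For $g\ge3$ we prove this only in cases (c) and (d), so the full converse to Masur's theorem remains open in higher genus.

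The proofs rest on an asymptotic formula for hyperbolic lengths along an arbitrary ray in $\mathcal Q$ (Theorem 3). It is a hyperbolic counterpart of Walsh's formula [19]
$$e^{-2t}\operatorname{Ext}_t(\gamma)\to\sum_j m_j\,i(\gamma,\nu_j)^2 .$$
The idea that each piece of a degenerating flat surface belongs to a single ergodic component comes from Masur [13] and McMullen [15]. The approximation of ergodic measures by curves in these pieces is close to the work of Lenzhen and Masur [9].

## 2 Preliminaries

A curve is an essential, non-peripheral simple closed curve up to isotopy. In natural coordinates $x+iy$ for $q$, the vertical and horizontal foliations have transverse measures $|dx|$ and $|dy|$. The differential $q_t$ has natural coordinates $e^tx+ie^{-t}y$. We write $X_t$ for its Riemann surface, and $\ell_t$ and $\operatorname{Ext}_t$ for hyperbolic and extremal length on $X_t$.

For $q\in\mathcal Q$ the surface is partitioned, up to a null set, into sets $E_1,\dots,E_N$ that are unions of vertical leaves. For $j\le k$ the set $E_j$ consists of the leaves generic for $\nu_j$, and for $j>k$ it is a vertical cylinder. On $E_j$ we have $|dx|=x_j\nu_j$, so $E_j$ has area $x_jh_j$.

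We use the following known results.

**(A)** (Walsh [19, Section 6]) Let $G_0,\dots,G_r$ be pairwise non-intersecting, projectively distinct, indecomposable measured foliations. For every $C$ there is a curve $\gamma$ with $i(\gamma,G_0)>C\,i(\gamma,G_l)$ for all $l\ge1$. Consequently the functions $i(\cdot,\nu_j)$ are linearly independent, and a foliation $G$ with $i(\cdot,G)\le C\,i(\cdot,\nu_j)$ is a multiple of $\nu_j$.

**(B)** (Walsh [19]) Two differentials in $\mathcal Q$ on the same point of $\mathcal T_g$ with proportional vectors $(m_1,\dots,m_N)$ are positive multiples of each other.

**(C)** (Ivanov [5], see also [9]) Rays whose vertical foliations are mutually absolutely continuous stay a bounded distance apart. This applies to any two rays in $\mathcal Q$.

**(D)** (Gardiner and Masur [4]) A nonzero integrable quadratic differential on a marked surface of finite type, together with its complex structure, is determined by its two measured foliations.

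**(E)** For a fixed curve $\gamma$ we have
$$\ell_t(\gamma)^2\le4\pi(g-1)\operatorname{Ext}_t(\gamma)\le C_\gamma e^{2t},$$
and $\log\ell_t(\gamma)$ is a $2$–Lipschitz function of $t$ (Wolpert [20]).

**(F)** (Minsky [16]) Let $\sigma$ be a curve of small hyperbolic length $l$, and let $\gamma\ne\sigma$ twist $\tau$ times around it. Then
$$\operatorname{Ext}(\gamma)\ge c\,i(\gamma,\sigma)^2(1/l+\tau^2l).$$
The length of the geodesic $\gamma$ inside the collar of $\sigma$ is at most $C\,i(\gamma,\sigma)(\log(1/l)+|\tau|l)$. Hence this length and $i(\gamma,\sigma)$ are both
$$O\big(\sqrt l\,\log(1/l)\sqrt{\operatorname{Ext}(\gamma)}\big).$$

**Collars** Identify a collar conformally with a Euclidean cylinder of circumference $1$ and length $M$, with coordinate $w$. Let $d(w)$ be the distance to the boundary. If $\psi(w)dw^2$ has bounded area, its Fourier expansion gives
$$\psi(w)=\psi_0+O(e^{-2\pi d(w)})\quad\text{for } d(w)\ge1,\qquad |\psi_0|=O(1/M).\tag{1}$$
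So a point deep in a collar lies on an essential loop of small flat length.

Suppose $M\to\infty$. The area of $\{d\ge D\}$ is at most $|\psi_0|M+O(e^{-2\pi D})$. If $|\psi_0|M$ is bounded below, then $\psi=\psi_0(1+O(M^{-5}))$ on $\{d\ge\log M\}$. In that case all but $o(1)+O(e^{-2\pi D})$ of the area of $\{d\ge D\}$ lies in a flat cylinder whose modulus tends to infinity.

**Pieces** Let $t_n\to\infty$. After passing to a subsequence and changing markings, $X_{t_n}$ converges to a surface with nodes. We call the components $Y$ of the complement of the nodes *pieces*. Each is a hyperbolic surface of finite area. It comes with embeddings $\iota_n$ into $X_{t_n}$, defined on an exhaustion of $Y$ and converging to isometries. A curve $\beta$ in $Y$ gives curves $\beta_n=\iota_n(\beta)$ in $S$.

We may assume that $\iota_n^*q_{t_n}$ converges locally uniformly to an integrable holomorphic differential $q_Y$. The piece is *active* if $q_Y\ne0$. Its vertical and horizontal foliations are $F_Y$ and $H_Y$, taken to be zero if $Y$ is inactive. For active $Y$ we write $Y_u$, $u\in\mathbb R$, for the Teichmüller geodesic of $q_Y$.

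## 3 The length formula and idea of the proof

Put $s_j=\frac12\log m_j$.

**Theorem 3** *There are bounded, Lipschitz, nonnegative functions $f_1,\dots,f_k$, depending only on $\nu_1,\dots,\nu_N$, such that for every $q\in\mathcal Q$ and every curve $\gamma$,*
$$e^{-t}\ell_t(\gamma)=\sum_{j\le k}\sqrt{m_j}\,f_j(t+s_j)\,i(\gamma,\nu_j)+o(1)\qquad(t\to\infty).\tag{2}$$
*Moreover $\kappa_j=\limsup_{t\to\infty}f_j(t)$ is positive.*

**Idea of the proof** Each active piece belongs to one ergodic component. Changing the weights $x_j$, or the base point, only moves the pieces of the $j$–th component along their own Teichmüller geodesics. So each component has a fixed profile $f_j$, and $q$ determines only the shift $s_j$ with which that profile is read.

A ray can converge only if the shifted profiles are asymptotically proportional. Two different modulus classes can both work only if the profiles are asymptotically periodic. A non-discrete set of classes can work only if their limits under translation are constant.

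A constant limit would give a Teichmüller geodesic, or a finite union of them, along which the hyperbolic length of the horizontal foliation is exactly exponential. We rule this out on the punctured torus. A dynamical argument reduces the problem to a periodic geodesic. We then continue the length to complex time and reach a doubly cusped Kleinian group, at which its derivative must vanish.

Section 4 treats the flat geometry of the pieces. Section 5 passes to the hyperbolic metric and proves Theorem 3. The punctured torus is studied in Section 6, and Theorems 1 and 2 are proved in Section 7. Section 8 applies the formula to limit sets.

## 4 The flat metric on the pieces

Fix $q\in\mathcal Q$ and a sequence $t_n\to\infty$ as in Section 2. We pass to further subsequences freely.

**Lemma 1** *For every curve $\beta$ in a piece $Y$,*
$$e^{t_n}i(\beta_n,F)\to i(\beta,F_Y),\qquad e^{-t_n}i(\beta_n,H)\to i(\beta,H_Y).$$

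**Proof** Transporting a representative of $\beta$ by $\iota_n$ gives the upper bounds, which settles the inactive case. Let $Y$ be active. By symmetry it is enough to prove the lower bound for $H$.

Fix $\eta>0$, and measure lengths for $q_{t_n}$ and $q_Y$ in the metric $(\eta^2dx^2+dy^2)^{1/2}$. A flat geodesic realizes both intersection numbers. So the length of a curve exceeds its intersection with the horizontal foliation by an amount between $0$ and $\eta$ times its intersection with the vertical foliation. Since $\eta$ is arbitrary, it suffices to show that the lower limit of the lengths of $\beta_n$ is at least the length of $\beta$.

The punctures of $Y$ are cone points of this metric. Given $\delta>0$, there is a $(1+\delta)$–Lipschitz map from $Y$ to its completion which is radial near the cone points and collapses small discs around them. Let $K$ be the complement of these discs.

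The cover of $X_{t_n}$ corresponding to $Y$ consists of $\iota_n(K)$ with annuli attached. Sending the annuli to the cone points gives a map to the completion of $Y$ that is $(1+2\delta)$–Lipschitz for large $n$. The image of the geodesic $\beta_n$ can be pushed off the cone points, at arbitrarily small cost, to a curve homotopic to $\beta$. □

Say that an active piece $Y$ has *type $j$* if, for every compact $K\subset Y$, the set $E_j$ fills all but $o(1)$ of the flat area of $\iota_n(K)$.

**Lemma 2**

(a) *Every active piece has a type $j\le k$.*

(b) *Suppose that for some $\varepsilon>0$ each $q_{t_n}$ contains an embedded flat square in which $E_j$ has area at least $\varepsilon$. Then some piece has type $j$.*

(c) *Let $j\le k$. No piece has type $j$ if and only if all but $o(1)$ of the area of $E_j$ lies in flat cylinders of $q_{t_n}$ whose moduli tend to infinity. At most $3g-3$ cylinders are needed.*

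**Proof** (a) A small rectangle $R$ of $q_Y$ is approximated by rectangles $R_n$ of $q_{t_n}$. In $q$ these have area bounded below and width tending to $0$.

Fix $\varepsilon>0$. By the Lebesgue density theorem, for large $n$ the rectangle $R_n$ contains a point of some $E_j$ such that $E_j$ fills a proportion at least $1-\varepsilon$ of the horizontal cross-section through that point. Since $E_j$ is a union of vertical leaves, it fills the same proportion of $R_n$.

We may assume that $j$ does not depend on $n$. Overlapping rectangles give the same $j$, and the set of regular points of $q_Y$ is connected, so $j$ depends only on $Y$. The vertical cylinders of $q$ have circumference tending to $0$ in $q_{t_n}$, so $j\le k$.

(b) Shrinking the square slightly, we find a subset of $E_j$, of area bounded below, through which no essential loop of small flat length passes. By (1) this subset lies in a fixed thick part of $X_{t_n}$. So some piece carries a definite part of the area of $E_j$. That piece is active and has type $j$.

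(c) If no piece has type $j$, the area of $E_j$ in every $\iota_n(K)$ tends to $0$. So $E_j$ is concentrated deep in the collars of the pinched curves, and the discussion after (1) provides the cylinders.

Conversely, a cylinder of large modulus and bounded area has small circumference. It therefore misses the central part of any embedded square of definite size. So if $E_j$ is concentrated in such cylinders, no piece has type $j$. □

**Lemma 3** *Let $\beta$ be a curve in a piece $Y$. In the space of measured foliations,*
$$e^{-t_n}\beta_n\longrightarrow \frac{i(\beta,H_Y)}{h_j}\,\nu_j$$
*if $Y$ has type $j$, and $e^{-t_n}\beta_n\to0$ if $Y$ is inactive.*

**Proof** Fix a curve $\gamma$ on $S$. Up to a constant depending on $\gamma$, the number $i(\gamma,\beta_n)$ is at most the $q$–length of $\beta_n$. That length is at most $e^{t_n}$ times its $q_{t_n}$–length. This proves the inactive case.

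Let $Y$ have type $j$ and fix $\varepsilon>0$. Represent $\gamma$ in $q$ by a staircase, that is, a finite concatenation of horizontal and vertical segments. Choose it so that the union $I$ of its horizontal segments satisfies $\nu_j(I)\le i(\gamma,\nu_j)+\varepsilon$. Represent $\beta$ in $q_Y$ by a staircase that avoids the singularities and has total vertical length at most $i(\beta,H_Y)+\varepsilon$.

By the ergodic theorem, a vertical segment of length $L$ starting at almost any point of $E_j$ meets $I$ at most $L\,\nu_j(I)/h_j+o(L)$ times. By Egorov's theorem this is uniform outside a set of arbitrarily small area.

Transport the staircase for $\beta$ to $q_{t_n}$. Since $Y$ has type $j$, we can move each vertical segment slightly so that it lies in a slightly longer one to which the uniform estimate applies. In $q$ the vertical segments are longer by the factor $e^{t_n}$. The horizontal ones have length $O(e^{-t_n})$ and meet $\gamma$ a bounded number of times. Letting $\varepsilon\to0$ we obtain
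$$\limsup_n e^{-t_n}i(\gamma,\beta_n)\le i(\gamma,\nu_j)\,i(\beta,H_Y)/h_j .$$

So $e^{-t_n}\beta_n$ is bounded, and by (A) each of its limits is a multiple $c\,\nu_j$. Intersecting with $H$ and using Lemma 1 gives $c\,h_j=i(\beta,H_Y)$. □

Now let $q'\in\mathcal Q$ be a second differential, and mark its data with primes. By (C), the surfaces $X_{t_n}$ and $X'_{t_n}$ are a bounded distance apart. So they pinch the same curves, and their limits can be taken with the same changes of marking. Each piece $Y$ then corresponds to a piece $Y'$, with the same curves $\beta_n$.

**Lemma 4** *The piece $Y$ has type $j$ if and only if $Y'$ does. In that case*
$$H_{Y'}/h'_j=H_Y/h_j\qquad\text{and}\qquad Y'=Y_u,\quad u=s'_j-s_j .$$

**Proof** The limits in Lemma 3 depend only on the curves $\beta_n$ and the times $t_n$. Applying that lemma to both rays proves the statements about types and horizontal foliations.

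The foliation $F'$ is obtained from the vertical foliation of $q$ by multiplying the transverse measure by $x'_l/x_l$ on each $E_l$. Represent $\beta$ by a staircase in $q_Y$ whose horizontal length is nearly $i(\beta,F_Y)$, and transport it to $q_{t_n}$.

Since $Y$ has type $j$, the set $E_j$ fills all but $o(1)$ of each horizontal segment. The factors $x'_l/x_l$ are bounded. So Lemma 1 for $q'$ gives
$$i(\beta,F_{Y'})\le (x'_j/x_j)\,i(\beta,F_Y).$$
Exchanging $q$ and $q'$ gives equality.

By (D), the differential $q_{Y'}$ is obtained from $q_Y$ by stretching horizontally by $x'_j/x_j$ and vertically by $h'_j/h_j$. The ratio of these factors is $m'_j/m_j=e^{2u}$. □

## 5 The comparison with the hyperbolic metric

For $j\le k$ and $u\in\mathbb R$, put
$$\Phi_j(u)=\frac1{h_j}\sum_{Y\text{ of type }j}e^{-u}\,\ell_{Y_u}(H_Y).\tag{3}$$
This function is everywhere positive if some piece has type $j$, and identically zero otherwise.

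**Lemma 5** *For every curve $\gamma$,*
$$e^{-t_n}\ell_{t_n}(\gamma)\to\sum_{j\le k}\Phi_j(0)\,i(\gamma,\nu_j).$$

**Proof** Give the hyperbolic geodesic $\gamma$ on $X_{t_n}$ the weight $e^{-t_n}$. By (E) its total length is bounded. Around each pinched curve take a collar whose boundary has a fixed small length, so that every arc of a simple geodesic entering the collar crosses it. By (E) and (F), the weighted length of $\gamma$ in these collars and its weighted number of crossings both tend to $0$.

Hence on each piece $Y$ the weighted geodesics subconverge to a compactly supported measured lamination $\gamma_Y$, and
$$e^{-t_n}\ell_{t_n}(\gamma)\to\sum_Y\ell_Y(\gamma_Y).$$
For every curve $\beta$ in $Y$ we have $i(\gamma_Y,\beta)=\lim e^{-t_n}i(\gamma,\beta_n)$. By Lemma 3, $\gamma_Y=i(\gamma,\nu_j)H_Y/h_j$ if $Y$ has type $j$, and $\gamma_Y=0$ if $Y$ is inactive. □

**Proof of Theorem 3** By (A) there are curves $\gamma_1,\dots,\gamma_k$ for which the matrix $\big(i(\gamma_l,\nu_j)\big)_{l,j\le k}$ is invertible. For $q\in\mathcal Q$, define $c_1(t),\dots,c_k(t)$ by
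$$e^{-t}\ell_t(\gamma_l)=\sum_{j\le k}c_j(t)\,i(\gamma_l,\nu_j),\qquad l=1,\dots,k .$$
By (E) these functions are bounded and Lipschitz for $t\geq0$.

Every sequence of times tending to infinity has a subsequence to which Lemma 5 applies, and along it $c_j(t_n)\to\Phi_j(0)$. Therefore
$$e^{-t}\ell_t(\gamma)=\sum_{j\le k}c_j(t)\,i(\gamma,\nu_j)+o(1)\tag{4}$$
for every curve $\gamma$, and $\liminf c_j\ge0$.

For a second differential $q'$, Lemmas 4 and 5 give
$$c'_j(t_n)\to e^u\Phi_j(u),\qquad u=s'_j-s_j .$$
Take in particular $q'=q_u$ for an arbitrary $u$. Then $s_j'=s_j+u$ and $c'_j(t)=e^uc_j(t+u)$, so
$$c_j(t_n+u)\to\Phi_j(u)\qquad\text{for every }u\in\mathbb R.\tag{5}$$
Comparing the two limits, for every $q'\in\mathcal Q$ we have
$$c'_j(t)=e^uc_j(t+u)+o(1),\qquad u=s'_j-s_j.$$
Fix one $q$, and let $f_j(t)$ be the positive part of $e^{-s_j}c_j(t-s_j)$. Then $c'_j(t)=e^{s'_j}f_j(t+s'_j)+o(1)$, and (4) becomes (2).

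It remains to show that $\kappa_j>0$. Take a horizontal segment of length $\delta$ inside the minimal component that carries $\nu_j$. Its first return map cuts this component into embedded rectangles of width at most $\delta$. Their number is bounded by a constant $B$ depending only on $g$.

In one of these rectangles $E_j$ has area at least $x_jh_j/B$. This rectangle is a square at some time $t(\delta)$, and $t(\delta)\to\infty$ as $\delta\to0$. By Lemma 2(b) there is a sequence of times with a piece of type $j$. Along it $c_j$ has a positive limit. □

Define the group of asymptotic periods
$$P_j=\{p\in\mathbb R:\ f_j(t+p)-f_j(t)\to0\text{ as }t\to\infty\}.$$
Since $f_j$ is Lipschitz, $P_j$ is a closed subgroup of $\mathbb R$. By (5), every element of $P_j$ is a period of every function $\Phi_j$.

**Lemma 6** *We have $\liminf f_j=0$ if and only if $\nu_j$ is of Liouville type. In that case $P_j=\{0\}$.*

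**Proof** The first statement follows from Lemma 2(c) and (5). Suppose that $c_j(t_n)\to0$ and that $P_j\ne\{0\}$.

By Lemma 2(c) there are boundedly many maximal cylinders $Z_n^1,\dots,Z_n^r$ that contain all but $o(1)$ of the area of $E_j$ and whose moduli at time $t_n$ tend to infinity. We may assume that each contains a definite part of that area. In particular none of them is vertical.

Choose $M_0$ larger than the modulus of every cylinder of $q$. Let $u_n^l$ be the first positive time at which $Z_n^l$ has modulus $M_0$. Then $u_n^l\to\infty$. Otherwise $Z_n^l$ would range over finitely many non-vertical cylinders along a subsequence, and the modulus of each of these tends to $0$ along the ray.

Put $u_n=\max_lu_n^l$. The logarithm of a modulus is $2$–Lipschitz in time, so $t_n-u_n\to\infty$.

At time $u_n$ one of the cylinders has modulus $M_0$ and area bounded below. It is covered by boundedly many embedded squares. By Lemma 2(b), the function $\Phi_j$ attached to the sequence $u_n$ is positive. It is also periodic, so it is bounded below.

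By (5) we can therefore choose $v_n\to\infty$, with $u_n+v_n\le t_n$, so slowly that $c_j(u_n+v_n)$ stays bounded below.

On the other hand, the reciprocal of the modulus of a cylinder at time $t$ has the form $ae^{2t}+be^{-2t}$ with $a,b\ge0$. Thus
$$\frac1{\operatorname{Mod}_{u_n+v_n}(Z_n^l)}\le\frac1{\operatorname{Mod}_{t_n}(Z_n^l)}+\frac{e^{-2v_n}}{M_0}\longrightarrow0 .$$
Lemma 2(c) now gives $c_j(u_n+v_n)\to0$, a contradiction. □

## 6 Hyperbolic length on the punctured torus

Let $\Lambda\subset\mathbb C$ be a lattice of covolume $1$. Let $\varphi(\Lambda)$ be the hyperbolic length of the measured foliation $|dy|$ on $\mathbb C/\Lambda$ punctured at $0$. This is a positive continuous function on the space of lattices. Put
$$a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u_b=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad v_c=\begin{pmatrix}1&0\\c&1\end{pmatrix}.$$

The number $\varphi(\Lambda)$ is at most the integral of the hyperbolic density with respect to flat area. As $\Lambda$ leaves compact sets, the flat area of each fixed thick part tends to $0$, while the $\varepsilon$–thin part has hyperbolic area $O(\varepsilon)$. The Cauchy–Schwarz inequality gives
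$$\varphi(\Lambda)\to0\quad\text{as }\Lambda\to\infty.\tag{6}$$

**Proposition 1** *For no lattice $\Lambda$ is the function $t\mapsto\varphi(a_t\Lambda)$ constant.*

We first reduce to closed orbits.

**Lemma 7** *If $\varphi$ is constant on an orbit of $a_t$, then it is constant on a closed orbit.*

**Proof** By (6) the orbit is bounded. Its closure contains a compact minimal set $\mathcal K$, on which $\varphi$ equals a constant $\varphi_0>0$. Suppose that $\mathcal K$ is not a closed orbit.

Take $\Lambda\in\mathcal K$. By recurrence there are $T_n\to\infty$ with
$$a_{T_n}\Lambda=u_{b_n}v_{c_n}\Lambda,\qquad b_n,c_n\to0.$$
If $b_n=0$, put $c=c_n/(1-e^{-2T_n})$. Then $v_c\Lambda$ lies on a closed orbit to which $\Lambda$ is forward asymptotic, contrary to our assumption. So $b_n\ne0$.

Flow both $\Lambda$ and $a_{T_n}\Lambda$ for the time $t$ with $e^{2t}|b_n|=1$, and pass to a limit. We obtain $\Lambda_0\in\mathcal K$ and $b=\pm1$ with $u_b\Lambda_0\in\mathcal K$.

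The shears $u_b$ preserve $|dy|$. Length functions of measured laminations are real analytic on Teichmüller space, and their derivatives depend continuously on the lamination [6]. So $b\mapsto\varphi(u_b\Lambda)$ is real analytic, and its $r$–th derivative $\varphi^{(r)}(\Lambda)$ at $b=0$ is continuous in $\Lambda$.

Suppose that $\varphi^{(r)}$ is constant on $\mathcal K$. For $t>0$, the points $a_{-t}\Lambda_0$ and $u_{be^{-2t}}a_{-t}\Lambda_0$ both belong to $\mathcal K$. By Rolle's theorem, $\varphi^{(r+1)}$ vanishes at a point of the shear orbit between them. Every point of $\mathcal K$ is a limit of points $a_{-t}\Lambda_0$ with $t\to\infty$, so $\varphi^{(r+1)}=0$ on $\mathcal K$.

By induction and analyticity, $\varphi(u_ba_t\Lambda)=\varphi_0$ for all $b$ and $t$. These tori fill the whole Teichmüller space, which contradicts (6). □

**Proof of Proposition 1** By Lemma 7 we may assume that $a_T\Lambda=\Lambda$ for some $T>0$, and that $\varphi(a_t\Lambda)=\varphi_0$ for all $t$. Such a lattice has no horizontal or vertical vector. Let $H$ be the irrational foliation $|dy|$ on the marked torus.

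*Complex time.* For $\zeta$ in the upper half-plane, let $X_\zeta$ be the image of the punctured torus under $x+iy\mapsto x+\zeta y$. Our assumption says that
$$\ell_{X_{i\eta}}(H)=\varphi_0\,\eta^{-1/2}\qquad(\eta>0).$$
Let $\rho_\zeta$ be the quasi-Fuchsian representation that uniformizes $X_\zeta$ and the mirror image of $X_{-\bar\zeta}$. It depends holomorphically on $\zeta$ and is Fuchsian on the imaginary axis.

Choose curves $w_n$ and weights $\varepsilon_n$ with $\varepsilon_nw_n\to H$. The complex lengths of $\rho_\zeta(w_n)$, multiplied by $\varepsilon_n$, are holomorphic functions of $\zeta$ with positive real part. They converge on the imaginary axis, hence everywhere by Vitali's theorem. Writing $\ell_\rho$ for translation length in $\mathbb H^3$, we get
$$\lim_n\varepsilon_n\ell_{\rho_\zeta}(w_n)=\varphi_0\operatorname{Re}\,(\zeta/i)^{-1/2}.\tag{7}$$

*A doubly cusped group.* Let $(x_0,y_0)$ be a primitive vector of $\Lambda$, representing a curve $\alpha$. Since
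$$(a_T-a_{-T})(x_0,y_0)=2\sinh T\,(x_0,-y_0)$$
belongs to $\Lambda$, the reflected direction also represents a curve $\beta\ne\alpha$.

Put $\xi=-x_0/y_0$ and $\zeta=\xi+i\delta$, and let $\delta\to0$. The curve $\alpha$ has extremal length $O(\delta)$ on $X_\zeta$, and $\beta$ has extremal length $O(\delta)$ on $X_{-\bar\zeta}$. By Maskit's inequality [11], their hyperbolic lengths on these surfaces are $O(\delta)$.

If a curve has complex length $L$ in a quasi-Fuchsian group and hyperbolic length $l$ on one boundary surface, then $|L|\le2l$. Indeed, the torus $\mathbb C^*/\langle e^L\rangle$ contains an annulus of modulus $\pi/l$ in the class of $L$, so $\pi/l\le2\pi\operatorname{Re}L/|L|^2$. A trace is $\pm2\cosh(L/2)$, so
$$\operatorname{tr}^2\rho_\zeta(\alpha)-4=O(\delta^2),\qquad\operatorname{tr}^2\rho_\zeta(\beta)-4=O(\delta^2).\tag{8}$$

Punctured torus groups depend continuously on their end invariants (Minsky [17]). So $\rho_\zeta$ converges to the geometrically finite representation $\rho_*$ whose parabolic classes are $\alpha$, $\beta$ and the puncture.

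Near $\rho_*$, the traces of $\alpha$ and $\beta$ are local holomorphic coordinates on the variety of characters that are parabolic at the puncture (Choi and Series [3]). By (8), in these coordinates
$$\operatorname{dist}(\rho_{\xi+i\delta},\rho_*)=O(\delta^2).\tag{9}$$

*The length of $H$ is Lipschitz near $\rho_*$.* The curves $w_n$ converge to an irrational lamination, which crosses $\alpha$ and $\beta$. They are simple, so they do not wind around the puncture. Hence they wind a uniformly bounded number of times around each parabolic class of $\rho_*$.

Since $\rho_*$ is geometrically finite, the axes of the $w_n$ in the Cayley tree map to uniform quasi-geodesics in $\mathbb H^3$ for large $n$. By the local-to-global principle this persists on a ball $B$ about $\rho_*$. This is the argument for the openness of primitive stability in [18].

On $B$ all these $w_n$ are loxodromic, so the functions $\rho\mapsto\varepsilon_n\ell_\rho(w_n)$ are pluriharmonic. They are uniformly bounded on a smaller ball, since $\varepsilon_n$ times the word length of $w_n$ is bounded. Therefore they are uniformly Lipschitz near $\rho_*$.

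Combining this with (7) and (9), we find
$$\operatorname{Re}\,(\delta-i\xi)^{-1/2}=\operatorname{Re}\,(-i\xi)^{-1/2}+O(\delta^2).$$
But the derivative of the left side at $\delta=0$ is $-\frac12|\xi|^{-3/2}\cos(3\pi/4)\ne0$. This contradiction proves the proposition. □

Proposition 1 also holds for the four-times punctured sphere. That surface and the punctured torus cover the same orbifolds of signature $(2,2,2,\infty)$. The resulting identification of Teichmüller spaces preserves geodesics and multiplies lengths by a constant.

## 7 Proof of the main theorems

**Proof of Theorem 2** (a) Suppose that the ray of $q$ converges. Put
$$b_j(t)=\sqrt{m_j}\,f_j(t+s_j),\qquad b=\sum_{j\le k}b_j.$$
Take a sequence of times along which $b$ is bounded below and $b_j/b\to g_j$. Such a sequence exists since $\kappa_j>0$. By (2), the limit of the ray is $[\sum g_j\nu_j]$. By (A) the numbers $g_j$ do not depend on the sequence.

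It follows that $b_j(t)-g_jb(t)\to0$ as $t\to\infty$, since this also holds along sequences on which $b\to0$. Taking upper limits gives $\kappa_j\sqrt{m_j}=g_j\limsup b$, which proves (a). It also gives
$$\frac{f_j(t+s_j)}{\kappa_j}-\frac{f_l(t+s_l)}{\kappa_l}\longrightarrow0\qquad\text{for all }j,l\le k.\tag{10}$$

(b) If no ray in $\mathcal Q$ converges, there is nothing to prove in (b)–(e). So fix a $q$ whose ray converges. By (10) all the groups $P_j$ are equal to one group $P$.

Suppose that the ray of $q'$ also converges, and put $d_j=s'_j-s_j$. Comparing (10) for $q$ and for $q'$ gives
$$d_j-d_l\in P\qquad\text{for all }j,l\le k.\tag{11}$$

Conversely, suppose that $P\ne\{0\}$ and that $q'$ satisfies (11). By Lemma 6 each $f_j$ is eventually bounded below. By (10) and (11),
$$f_j(t+s'_j)/f_l(t+s'_l)\to\kappa_j/\kappa_l .$$
So the ray of $q'$ converges by (2).

There are three possibilities for the closed subgroup $P$.

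- If $P=\{0\}$, all convergent rays have the same modulus class.
- If $P$ is infinite cyclic, their modulus classes form a coset of a lattice in logarithmic coordinates.
- If $P=\mathbb R$, every ray in $\mathcal Q$ converges.

This proves (b).

(c) Let $\nu_j$ be supported in a one-holed torus or four-holed sphere $W$. We show that $P\ne\mathbb R$. Choose a sequence $t_n$ with a piece $Y$ of type $j$.

The curves of $\partial W$ do not intersect $F$, so their $q_{t_n}$–lengths tend to $0$. A curve that meets an active piece essentially has flat length bounded below. Hence, for large $n$, the subsurface corresponding to $Y$ lies either inside $W$ or outside it.

By Lemma 3 it lies inside. It contains a curve, so it equals $W$. In particular $Y$ is the only piece of type $j$.

By (3) and Proposition 1, $\Phi_j$ is not constant. So $P=P_j\ne\mathbb R$.

(d) Suppose that $P\ne\{0\}$. By Lemma 6, no $\nu_j$ is of Liouville type, and every limit along the ray has pieces of all $k$ types.

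An active piece is not a thrice-punctured sphere. At most $g$ pieces are once-punctured tori, and every other active piece has Euler characteristic at most $-2$. The Euler characteristics add up to $2-2g$, so
$$k\le g+\frac{g-2}{2}=\frac{3g}2-1.$$

(e) Let $g=2$. The case $k=1$ is trivial, so let $k\ge2$ and suppose that $P\ne\{0\}$. By the proof of (d), every limit along the ray consists of two once-punctured tori. So for all large $t$ there is a separating curve $\sigma_t$ with $\ell_t(\sigma_t)\to0$.

Distinct separating curves in genus two intersect. By the collar lemma and continuity, $\sigma_t$ is eventually a fixed curve $\sigma$. Since
$$\operatorname{Ext}_t(\sigma)\ge e^{2t}\,i(\sigma,F)^2/\operatorname{area}(q),$$
we have $i(\sigma,F)=0$.

Thus the $\nu_j$ with $j\le k$ are supported in the two tori bounded by $\sigma$. A torus carries only one of them, so $k=2$, and (c) applies. □

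**Proof of Theorem 1** The measures in an open face of $\Delta$ are the positive combinations of a fixed set of ergodic measures. Their rays form a set $\mathcal Q$ with $N=k$. Since $F$ fills, no component is supported in a one-holed torus.

By Theorem 2(e), the convergent rays in $\mathcal Q$ all have the same modulus class. By (B), at most one of them starts at $X$.

A foliation in genus two has at most $3g-3=3$ ergodic measures, so $\Delta$ has at most seven open faces. If $F$ is not uniquely ergodic, then $\Delta$ is infinite and some ray diverges. If $F$ is uniquely ergodic, all of its rays converge by Masur's theorem [12]. □

## 8 Limit sets

The following is immediate from (2).

**Corollary 1** *Let $q\in\mathcal Q$. The limit set of its ray contains every accumulation point of*
$$\Big[\sum_{j\le k}\sqrt{m_j}\,f_j(t+s_j)\,\nu_j\Big]$$
*along times at which $\sum_jf_j(t+s_j)$ is bounded below. If some $\nu_j$, $j\le k$, is not of Liouville type, then the limit set consists exactly of the accumulation points of this path.*

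Consider the surfaces of [8] and [10]. They are made of tori $\mathbb C/\Lambda_1,\dots,\mathbb C/\Lambda_k$ of area $1$, with irrational vertical directions, glued cyclically along vertical slits. Let $\nu_j$ be $|dx|$ on the $j$–th torus.

If $a_{t_n}\Lambda_j$ converges, the only piece of type $j$ is the limit torus with one puncture. If it leaves compact sets, there is no piece of type $j$. By (3) and (6),
$$f_j(t)=\varphi(a_t\Lambda_j)+o(1).$$

If one forward orbit is bounded and another is not, then (10) fails for every choice of weights, and no ray in $\mathcal Q$ converges. This recovers Lenzhen's theorem.

For almost every choice of slopes, the forward orbit of $(\Lambda_1,\dots,\Lambda_k)$ is dense in the product, because the flow $a_t$ is mixing. By (6), $\varphi$ takes all small positive values. So the limit set contains the whole simplex spanned by $\nu_1,\dots,\nu_k$. In [10] this simplex was obtained for specially constructed slopes.

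Finally, both kinds of exception allowed by Theorem 2(e) occur.

- Let $\Lambda_1=\Lambda_2$ lie on a closed orbit. Then $\varphi(a_t\Lambda_1)$ is periodic and, by Proposition 1, not constant. A ray in $\mathcal Q$ converges exactly when $\frac12\log(m_1/m_2)$ is one of its periods. So the discrete set can be infinite.
- In Veech's minimal examples in genus two, the ray of the symmetric measure converges [2]. By Theorem 2(e) and (B), the ray of every other non-ergodic measure from the same point diverges. In [2] this was proved under additional conditions on the continued fraction expansion, which are therefore not needed for divergence.
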